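\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Inertia, Independence and Triangle-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C50; Secondary 05C35, 05C55, 05C69, 05C80.}

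\begin{abstract}
For a graph $G$, let $n_{\ge0}(G)$ be the least number of non-negative eigenvalues of a Hermitian weighted adjacency matrix of $G$. This is an upper bound for the independence number $\alpha(G)$. Tang, Zhang and Elphick found $n$-vertex graphs with $\alpha(G)\le2$ and $n_{\ge0}(G)=\Omega(n^{1/9})$, and Chen and Zhang raised the exponent to $1/3$.

We determine the correct order: the maximum of $n_{\ge0}(G)$ over $n$-vertex graphs with $\alpha(G)\le 2$ is $\Theta(\sqrt{n/\log n})$. The main new ingredient is a random triangle-free graph that misses any prescribed set $F$ of pairs with probability at most $2\exp(-c\abs{F}\sqrt{\log n/n})$. We also show that the complement of $\GG(n,d/n)$ has inertia $\Theta(d/\log d)$ with high probability for all $2\le d\le n/2$, and we improve the lower bound for graphs of any bounded independence number.
\end{abstract}
\maketitle

\section{Introduction}

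The inertia bound is one of the basic spectral estimates for the independence number. This paper determines, up to a constant factor, how large it can be when the independence number is two. We first fix the terminology.

A \emph{weighted adjacency matrix} of a simple graph $G=(V,E)$ is a Hermitian $V\times V$ matrix $A$ with $A_{ij}=0$ unless $ij\in E$. In particular, its diagonal is zero. Write $n_{\ge0}(A)$ for the number of non-negative eigenvalues of $A$. The \emph{inertia} $n_{\ge0}(G)$ is the smallest value of $n_{\ge0}(A)$ among these matrices. Every graph satisfies
\begin{equation}\label{eq:sandwich}
\alpha(G)\le n_{\ge0}(G)\le\chi(\overline G).
\end{equation}
The first inequality is the inertia bound of Cvetkovi\'c~\cite{Cv} and Calderbank--Frankl~\cite{CF}. The second, observed by Alon (see~\cite[Section~4]{KW}), comes from the adjacency matrix of a partition of $G$ into cliques.

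Godsil asked whether the first inequality in~\eqref{eq:sandwich} is always an equality. Sinkovic~\cite{Si} gave a counterexample for real weights. Kwan and Wigderson~\cite{KW} obtained a polynomial gap, and conjectured that the inertia is unbounded even among graphs with independence number two. To discuss this quantitatively, put
\[
f_k(n)=\max\{n_{\ge0}(G): G\text{ has $n$ vertices and }\alpha(G)\le k\}.
\]
Tang, Zhang and Elphick~\cite[Theorem~1.2]{TZE} proved the conjecture in the form $f_2(n)=\Omega(n^{1/9})$. The best lower bound we know of is $f_2(n)=\Omega(n^{1/3})$, due to Chen and Zhang~\cite{CZ}. In the other direction, Davies and Illingworth~\cite{DI} showed that triangle-free graphs on $n$ vertices have chromatic number at most $(2+o(1))\sqrt{n/\log n}$. As noted in~\cite{CZ}, this bounds $f_2(n)$ through~\eqref{eq:sandwich}. Our main result is that the upper bound has the right order.

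\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that for all sufficiently large $n$, some $n$-vertex graph $G_n$ satisfies
\[
\alpha(G_n)\le2\qquad\text{and}\qquad n_{\ge0}(G_n)\ge c\sqrt{\frac{n}{\log n}}.
\]
Consequently, $f_2(n)=\Theta(\sqrt{n/\log n})$.
\end{thm}

By comparison, the Lov\'asz theta function is $O(n^{1/3})$ on this class of graphs (see~\cite{Al}). Thus, for independence number two, the worst case of the inertia bound is polynomially worse than that of the theta function.

Both earlier lower bounds take $\overline G$ to be Alon's triangle-free expander~\cite{Al}. They estimate the inertia by a quantity of order at most $d/\lambda$, where $d$ is the degree of $\overline G$ and $\lambda$ bounds the absolute values of its other eigenvalues. Since the cube of a triangle-free adjacency matrix has trace zero, we have $d^3\le n\lambda^3$, so this route ends at $n^{1/3}$. We replace expansion with the following property of a random graph. Throughout, we identify a graph on $[n]=\{1,\dots,n\}$ with its edge set.

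\begin{defn}
Let $\rho>0$. A random subset $\Gamma$ of a finite set $\Lambda$ is \emph{$\rho$-hitting} if
\[
\PP(\Gamma\cap F=\varnothing)\le 2e^{-\rho\abs F}\qquad\text{for every }F\subseteq\Lambda.
\]
When $\Lambda=\binom{[n]}2$, we speak of a \emph{$\rho$-hitting random graph} on $[n]$.
\end{defn}

\begin{thm}\label{thm:hitting}
Let $n\ge3$ and $0<\rho\le\log n$, and let $\Gamma$ be a $\rho$-hitting random graph on $[n]$. With probability at least $1-e^{-n}$,
\[
n_{\ge0}(\overline\Gamma)\ge\frac{\rho n}{5000\log n}.
\]
\end{thm}

Up to the constant, Theorem~\ref{thm:hitting} is implicit in the work of Chen and Zhang. They proved another conjecture of Kwan and Wigderson, that $\GG(n,\frac12)$ has inertia $\Omega(n/\log n)$, and their argument uses the random graph only through an estimate of the hitting type. We give a variant of their proof which also yields Theorem~\ref{thm:sparse} below. Our principal contribution is the following construction.

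\begin{thm}\label{thm:triangle}
For all sufficiently large $n$, there is a $\rho$-hitting random graph on $[n]$ that is always triangle-free, where
\[
\rho=\frac1{800}\sqrt{\frac{\log n}{n}}.
\]
\end{thm}

Taking $F$ to be a clique recovers Kim's theorem~\cite{Kim} that $R(3,t)=\Omega(t^2/\log t)$. Other triangle-free graphs of this density are known to have an edge inside every large set~\cite{Bo,HHKP}, or the expected density between any two large disjoint sets~\cite{GW}. For Theorem~\ref{thm:main} we need to hit sets of pairs with no such structure and of all sizes. We achieve this by adding vertices one at a time, joining each new vertex to a random independent set. That set is sampled using martingale weights, a device which goes back to Johansson's work on coloring (see~\cite[Chapter~13]{MR}) and was used for independent sets by Martinsson and Steiner~\cite{MS}. We control the weights through a spectral bound that is maintained as the graph grows.

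Chen and Zhang~\cite{CZ} determined the order of the inertia for random graphs of constant density. We extend this to random graphs whose complement is sparse, down to bounded average degree.

\begin{thm}\label{thm:sparse}
There are absolute constants $c,C>0$ such that if $2\le d=d(n)\le n/2$ and $\Gamma\sim\GG(n,d/n)$, then with probability $1-o(1)$,
\[
\frac{cd}{\log d}\le n_{\ge0}(\overline\Gamma)\le\frac{Cd}{\log d}.
\]
\end{thm}

Finally, it was shown in~\cite[Proposition~1.5]{TZE} that $f_k(n)\ge n^{1-O(\log\log k/\log k)}$ for large $k$. Theorem~\ref{thm:hitting} reduces the loss in the exponent to order $1/k$, which is the correct order (see Section~\ref{sec:conclusion}).

\begin{prop}\label{prop:general}
There is an absolute constant $c>0$ such that for all $k\ge2$ and $n\ge3$,
\[
f_k(n)\ge \frac{c\,n^{1-2/(k+2)}}{\log n}.
\]
\end{prop}

Section~\ref{sec:hitting} proves Theorem~\ref{thm:hitting}, derives Theorem~\ref{thm:main} from Theorems~\ref{thm:hitting} and~\ref{thm:triangle}, and proves Theorem~\ref{thm:sparse}. Section~\ref{sec:triangle}, which can be read independently, proves Theorem~\ref{thm:triangle}. Section~\ref{sec:conclusion} contains further consequences and open questions. Proposition~\ref{prop:general} needs only a standard construction, and we prove it in Appendix~\ref{sec:appendix}. All logarithms are natural.

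\section{Inertia bound via hitting graphs}\label{sec:hitting}

We first show that small inertia produces a matrix which is large in the Frobenius norm, has a bounded factorization, and is zero on the edges of the complement. We then show that a hitting graph is unlikely to admit such a matrix.

\begin{defn}
For $\Gamma\subseteq\binom{[n]}2$, let $\mathcal B(\Gamma)$ be the set of real symmetric $n\times n$ matrices $B$ such that
\begin{itemize}
\item $B_{ij}=0$ for every $ij\in\Gamma$, and
\item there are real unit vectors $a_1,\dots,a_n,b_1,\dots,b_n$ with $B_{ij}=\ip{a_i}{b_j}$ for all $i,j$.
\end{itemize}
\end{defn}

Diagonal scaling was introduced into this subject in~\cite{KW}. The scaling in the next lemma is essentially that of~\cite[Lemma~2.1]{CZ}. For a real symmetric matrix $X$, we write $\abs X=(X^2)^{1/2}$.

\begin{lem}\label{lem:scaling}
Let $\Gamma$ be a graph on $[n]$ and let $k=n_{\ge0}(\overline\Gamma)$. Then some $B\in\mathcal B(\Gamma)$ satisfies
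\[
\sum_{i<j}B_{ij}^2\ge\frac{n^2}{16k}-\frac n2.
\]
\end{lem}

\begin{proof}
Take a weighted adjacency matrix $A$ of $\overline\Gamma$ with $n_{\ge0}(A)=k$. Both $A$ and its entrywise conjugate are negative definite on a subspace of codimension $k$. Their average $\operatorname{Re}A$ is negative definite on the intersection of these subspaces, so $n_{\ge0}(\operatorname{Re}A)\le2k$. For small $\varepsilon>0$, the matrix $A'=\operatorname{Re}A+\varepsilon I$ is therefore invertible and has at most $2k$ positive eigenvalues.

For $s\in\R^n$, let $D_s$ be the diagonal matrix with entries $e^{s_i}$, and put
\[
\Phi(s)=\tr\abs{D_sA'D_s}-2\sum_i s_i.
\]
Since $\tr\abs X\ge\tr X$, we have $\Phi(s)\ge\sum_i(\varepsilon e^{2s_i}-2s_i)$, which tends to infinity with $\norm s_2$. Hence $\Phi$ has a minimizer $s$. Set $B=D_sA'D_s$. The map $X\mapsto\tr\abs X$ is differentiable at the invertible matrix $B$, and its gradient there is the symmetric orthogonal matrix $O=B\abs B^{-1}$. With $e_i$ denoting the standard basis vectors, we get
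\[
0=\frac{\partial\Phi}{\partial s_i}=\tr\bigl(O(e_ie_i^\top B+Be_ie_i^\top)\bigr)-2=2\abs B_{ii}-2.
\]
Thus $a_i=\abs B^{1/2}e_i$ and $b_j=O\abs B^{1/2}e_j$ are unit vectors with $\ip{a_i}{b_j}=B_{ij}$. As $B$ is zero on $\Gamma$, we have $B\in\mathcal B(\Gamma)$.

Since $\tr\abs B=n$ and $\tr B>0$, the positive eigenvalues of $B$ sum to at least $n/2$. By Sylvester's law of inertia there are at most $2k$ of them, so Cauchy--Schwarz gives $\sum_{i,j}B_{ij}^2\ge n^2/(8k)$. The diagonal contributes at most $n$ to this sum, and the lemma follows.
\end{proof}

For $\Lambda=\binom{[n]}2$, the next lemma corresponds to the energy estimate of~\cite{CZ}, which is proved there with a log-determinant potential. We use instead the exponential potential of the multiplicative weights method; a related entropic descent appears in work of Burstein, Iosevich and Krause~\cite{BIK} on restricted isometries. Our approximations do not depend on the order of the descent steps, and so the logarithmic loss involves only the ratio $\abs\Lambda/n$.

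\begin{lem}\label{lem:energy}
Let $\Lambda\subseteq\binom{[n]}2$, let $\Gamma$ be a $\rho$-hitting random subset of $\Lambda$, and put $L=\log(2+\abs\Lambda/n)$. With probability at least $1-e^{-n}$, every $B\in\mathcal B(\Gamma)$ satisfies
\[
\sum_{ij\in\Lambda}B_{ij}^2\le\frac{300\,nL}{\rho}.
\]
\end{lem}

\begin{proof}
For $x,y\in\{\pm1\}^n$, define $h_{x,y}\in\{\pm1\}^\Lambda$ by $h_{x,y}(ij)=x_iy_j$, where $i<j$. For $z\in\R^\Lambda$, let
\[
\varphi(z)=\log\sum_{x,y}\exp\ip z{h_{x,y}}.
\]
Then $\varphi(0)=n\log4$. For each $e\in\Lambda$, the second derivative $\partial_e^2\varphi(z)$ is the variance of a $\pm1$-valued random variable, so it is at most $1$. For an integer $r\ge0$ and $\zeta\in\Z^\Lambda$, define the deterministic set
\[
F(r,\zeta)=\{e\in\Lambda:\abs{(\partial_e\varphi)(2^{-r}\zeta)}>2^{-r}\}.
\]
With $\theta=e^{-L}=n/(2n+\abs\Lambda)\le\frac12$, we have
\[
\sum_{\zeta\in\Z^\Lambda}e^{-L\norm\zeta_1}=\Bigl(\frac{1+\theta}{1-\theta}\Bigr)^{\abs\Lambda}\le e^{3\theta\abs\Lambda}\le e^{3n}.
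\]
By the hitting property and a union bound, outside an event of probability at most $2e^{3n}\sum_{r\ge2}e^{-4n-r}\le e^{-n}$, the following holds for all $r\ge2$ and all $\zeta$:
\begin{equation}\label{eq:containers}
F(r,\zeta)\cap\Gamma=\varnothing\quad\Longrightarrow\quad\rho\abs{F(r,\zeta)}\le L\norm\zeta_1+4n+r.
\end{equation}

Assume~\eqref{eq:containers}, and let $B\in\mathcal B(\Gamma)$, with unit vectors $a_i,b_j$ as in the definition. For a standard Gaussian vector $\xi$, Grothendieck's identity gives
\[
g(ij):=\frac2\pi\arcsin B_{ij}=\E\bigl[\sgn\ip\xi{a_i}\,\sgn\ip\xi{b_j}\bigr]\qquad(ij\in\Lambda,\ i<j).
\]
So $g$ is a convex combination of the vectors $h_{x,y}$. It follows that the function $\Psi(z)=\varphi(z)-\ip zg$ is non-negative.

Starting at $z=0$, we decrease $\Psi$ in phases $r=0,1,2,\dots$. In phase $r$, as long as some $e$ has $\abs{\partial_e\Psi(z)}>2^{-r}$, we replace $z_e$ by $z_e-2^{-r}\sgn\partial_e\Psi(z)$. Since $\partial_e^2\Psi\le1$, such a step lowers $\Psi$ by at least $4^{-r}/2$. Hence phase $r$ ends after a finite number $t_r$ of steps, and
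\[
\sum_{r\ge0}4^{-r}t_r\le2\Psi(0)=2n\log4.
\]
At the end of phase $r$ we have $z=2^{-r}\zeta_r$, where $\zeta_r\in\Z^\Lambda$ and $\norm{\zeta_r}_1\le\sum_{i\le r}2^{r-i}t_i$. Therefore
\begin{equation}\label{eq:budget}
\sum_{r\ge0}4^{-r}\norm{\zeta_r}_1\le\sum_{i\ge0}2^{-i}t_i\sum_{r\ge i}2^{-r}=2\sum_{i\ge0}4^{-i}t_i\le6n.
\end{equation}
At the same moment, $\abs{\partial_e\varphi(z)-g(e)}\le2^{-r}$ for all $e$, so
\[
\{e:\abs{g(e)}>2^{1-r}\}\subseteq F(r,\zeta_r)\subseteq\{e:g(e)\ne0\}.
\]
The set on the right is disjoint from $\Gamma$, so~\eqref{eq:containers} applies to $F(r,\zeta_r)$. Each $e$ with $g(e)\neq0$ satisfies $2^{1-r}<\abs{g(e)}\le2^{2-r}$ for some $r\ge2$. Using~\eqref{eq:budget} and $L\ge\log2$, we obtain
\[
\sum_{e\in\Lambda}g(e)^2\le16\sum_{r\ge2}4^{-r}\abs{F(r,\zeta_r)}\le\frac{16}\rho\Bigl(6nL+\frac n3+\frac7{36}\Bigr)\le\frac{112\,nL}\rho.
\]
Since $\abs{B_{ij}}\le\frac\pi2\abs{g(ij)}$ and $112\pi^2/4<300$, this proves the lemma.
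\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Apply Lemma~\ref{lem:energy} with $\Lambda=\binom{[n]}2$, so that $L=\log\frac{n+3}2\le\log n$. When its conclusion holds, Lemma~\ref{lem:scaling} shows that $k=n_{\ge0}(\overline\Gamma)$ satisfies
\[
\frac{n^2}{16k}\le\frac n2+\frac{300\,n\log n}\rho\le\frac{301\,n\log n}\rho.
\]
Hence $k\ge\rho n/(5000\log n)$.
\end{proof}

Given Theorem~\ref{thm:triangle}, the main theorem is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:hitting} to the random graph of Theorem~\ref{thm:triangle}. Some outcome $\Gamma$ is triangle-free and satisfies
\[
n_{\ge0}(\overline\Gamma)\ge\frac1{4\cdot10^6}\sqrt{\frac n{\log n}}.
\]
Take $G_n=\overline\Gamma$. The matching upper bound on $f_2(n)$ follows from~\eqref{eq:sandwich} and the theorem of Davies and Illingworth quoted in the introduction.
\end{proof}

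For sparse random graphs, we apply Lemma~\ref{lem:energy} inside a slightly larger random graph. This is the double sampling argument of Vapnik and Chervonenkis.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By theorems of Bollob\'as and \L uczak (see~\cite[Chapter~7]{JLR}), $\chi(\Gamma)=O(d/\log d)$ with probability $1-o(1)$ whenever $d_0\le d\le n/2$, where $d_0$ is an absolute constant. By monotonicity the same holds for $2\le d\le d_0$. The upper bound follows from~\eqref{eq:sandwich}.

For the lower bound, put $p=d/n$ and $Q=450\,n\log(2+2d)$. Sample $\Lambda\sim\GG(n,2p)$, and obtain $\Gamma\sim\GG(n,p)$ by keeping each edge of $\Lambda$ independently with probability $\frac12$. Given $\Lambda$, the set $\Gamma$ is a $(\log2)$-hitting subset of $\Lambda$. Also $\abs\Lambda\le2dn$ with probability $1-o(1)$. By Lemma~\ref{lem:energy}, the event
\[
\mathcal E=\Bigl\{\sum_{ij\in\Lambda}B_{ij}^2\le Q\text{ for every }B\in\mathcal B(\Gamma)\Bigr\}
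\]
has probability $1-o(1)$.

Call $\Gamma$ \emph{bad} if some $B\in\mathcal B(\Gamma)$ has $\sum_{i<j}B_{ij}^2>2Q/p$. Condition on a bad $\Gamma$ and fix such a $B$. The pairs outside $\Gamma$ now lie in $\Lambda$ independently with probability $p/(1-p)\ge p$. Thus $\sum_{ij\in\Lambda}B_{ij}^2$ is a sum of independent $[0,1]$-valued variables with mean $\mu>2Q$ and variance at most $\mu$. By Chebyshev's inequality, it exceeds $Q$ with probability at least $1-4/\mu\ge\frac12$. Hence $\PP(\Gamma\text{ is bad})\le2(1-\PP(\mathcal E))=o(1)$.

If $\Gamma$ is not bad, then Lemma~\ref{lem:scaling} gives
\[
\frac{n^2}{16\,n_{\ge0}(\overline\Gamma)}\le\frac n2+\frac{2Q}p=O\Bigl(\frac{n^2\log d}d\Bigr),
\]
which is the required lower bound.
\end{proof}

\section{Triangle-free hitting graphs}\label{sec:triangle}

We now prove Theorem~\ref{thm:triangle}. Throughout this section $n$ is sufficiently large and
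\[
p=\frac1{100}\sqrt{\frac{\log n}n},\qquad\text{so that}\qquad p^2n=10^{-4}\log n.
\]
We write $J$ for the all-one matrix, $\one$ for the all-one vector, $\one_S$ for the indicator of $S$, and $\norm\cdot$ for the spectral norm. Our only concentration tool is Tropp's matrix form of Freedman's inequality, whose case $N=1$ is Freedman's original inequality. Note that the increments need only be bounded from above.

\begin{thm}[\cite{Tr}, Theorem~1.2]\label{thm:freedman}
Let $(Y_t)$ be a martingale of real symmetric $N\times N$ matrices with $Y_0=0$ and increments $\Delta_t=Y_{t+1}-Y_t$, and let $\E_t$ denote conditional expectation at time $t$. Suppose that almost surely $\lambda_{\max}(\Delta_t)\le R$ for all $t$ and $\norm{\sum_t\E_t\Delta_t^2}\le V$. Then for every $a>0$,
\[
\PP\bigl(\lambda_{\max}(Y_t)\ge a\text{ for some }t\bigr)\le N\exp\Bigl(-\frac{a^2/2}{V+Ra/3}\Bigr).
\]
\end{thm}

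The graph built so far will be recorded in a matrix of the following kind. One should think of it as an adjacency matrix plus the identity. Fractional entries are allowed only to give the construction a convenient starting point.

\begin{defn}
Let $n\le m\le2n$. A symmetric matrix $M\in[0,1]^{m\times m}$ is \emph{admissible} if its diagonal entries equal $1$, its row sums are at most $6pn$, and $\norm{M-pJ}\le n^{2/5}$.
\end{defn}

The next lemma provides the neighborhood of a new vertex. Parts (ii) and (iii) will preserve admissibility, and part (iv) will give the hitting property.

\begin{lem}\label{lem:row}
Let $M$ be an admissible $m\times m$ matrix and let $T=\lceil pm\rceil$. There is a random set $U\subseteq[m]$, always satisfying $\abs U\le T$ and $M_{uv}<1$ for distinct $u,v\in U$, such that
\begin{enumerate}
\item[(i)] $\PP(\abs U<T)\le n^{-2}$;
\item[(ii)] $\PP(v\in U)\le2p$ for every $v\in[m]$;
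\item[(iii)] $\E\ip{\one_U-p\one}x^2\le n^{-1/3}$ for every unit vector $x\in\R^m$;
\item[(iv)] $\PP(\abs U=T\text{ and }U\cap S=\varnothing)\le e^{-p\abs S/8}$ for every $S\subseteq[m]$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $T\le3pn$, so $T^2=O(n\log n)$. Call a non-negative vector $w\in\R^m$ \emph{good} if
\[
\bigl|\norm w_1-1\bigr|\le n^{-1/5}\qquad\text{and}\qquad(Mw)(v)\le7p\quad\text{for all }v\in[m].
\]
Start with $w_0=\one/m$, and do the following for $t=0,1,\dots,T-1$. If $w_t$ is not good, halt. Otherwise put
\[
q_t=\frac{w_t}{\norm{w_t}_1},\qquad\kappa_t=Mq_t,
\]
choose a vertex $u_{t+1}$ according to the distribution $q_t$, and set
\begin{equation}\label{eq:update}
w_{t+1}(v)=w_t(v)\,\frac{1-M_{u_{t+1}v}}{1-\kappa_t(v)}\qquad(v\in[m]).
\end{equation}
This is well defined, since goodness gives $0\le\kappa_t(v)\le8p$.

Let $\sigma\le T$ be the number of vertices chosen, let $U=\{u_1,\dots,u_\sigma\}$, and put $w_t=w_\sigma$ for $t>\sigma$. We write $\E_t$ and $\PP_t$ for conditioning on the history up to time $t$. The event $\{t<\sigma\}$ is determined by this history. Once $u$ is chosen, every $v$ with $M_{uv}=1$, including $u$ itself, has weight zero from then on. So $\abs U=\sigma$, and $M_{uv}<1$ for distinct $u,v\in U$.

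For $t<\sigma$, we have $w_t(v)\le(1-8p)^{-T}/m\le e^{27p^2n}/n=n^{-0.9973}$. Consequently,
\begin{equation}\label{eq:weights}
\max\Bigl\{q_t(v),\frac{w_t(v)}{1-\kappa_t(v)}\Bigr\}\le2w_t(v)\le W:=n^{-0.99}\qquad(t<\sigma).
\end{equation}
All four parts of the lemma come from one family of martingales.

\begin{claim}\label{claim:mart}
For every $x\in\R^m$, the sequence $X_t=\ip{w_t}x$ is a martingale, and its increments $\Delta_t=X_{t+1}-X_t$ satisfy
\begin{equation}\label{eq:var-general}
\E_t\Delta_t^2\le n^{-2.17}\norm x_2^2.
\end{equation}
If $x\in[0,1]^m$, then moreover
\begin{equation}\label{eq:var-positive}
\E_t\Delta_t^2\le2n^{-1.18}X_t,\qquad\abs{\Delta_t}\le14p,\qquad\Delta_t\le16pX_t.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:mart}]
If $t\ge\sigma$ then $\Delta_t=0$, so suppose that $t<\sigma$. Define $y(v)=w_t(v)x(v)/(1-\kappa_t(v))$. By~\eqref{eq:update},
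\[
\Delta_t=\ip{\kappa_t}y-(My)(u_{t+1}).
\]
As $M$ is symmetric, $\E_t(My)(u_{t+1})=\ip{q_t}{My}=\ip{\kappa_t}y$, and so $\E_t\Delta_t=0$. The vector $pJy$ is constant, so subtracting it from $My$ does not change the variance of the sampled coordinate. Hence
\[
\E_t\Delta_t^2\le\sum_uq_t(u)\bigl((M-pJ)y\bigr)(u)^2\le Wn^{4/5}\norm y_2^2=n^{-0.19}\norm y_2^2.
\]
By~\eqref{eq:weights}, $\norm y_2^2\le W^2\norm x_2^2$, which gives~\eqref{eq:var-general}.

Now let $x\in[0,1]^m$. Then $0\le y(v)\le2w_t(v)x(v)\le W$, so $\norm y_1\le2X_t$ and $\norm y_2^2\le2WX_t$. This gives the first bound in~\eqref{eq:var-positive}. The second holds because $0\le(My)(u)\le2(Mw_t)(u)\le14p$ for all $u$. For the third, $\Delta_t\le\ip{\kappa_t}y\le8p\norm y_1\le16pX_t$.
\end{proof}

\textbf{Part (i).} First let $x$ be row $v$ of $M$, so that $X_t=(Mw_t)(v)$. Then $X_0\le6p$, and $X_t\le7p$ for $t<\sigma$. By~\eqref{eq:var-positive}, Theorem~\ref{thm:freedman} applies to $X_t-X_0$ with
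\[
R=112p^2,\qquad V=42p^2n^{-0.18},\qquad a=p.
\]
So $X_t$ ever exceeds $7p$ with probability at most $\exp(-\Omega(n^{0.18}))$.

Next let $x=\one$, so that $X_t=\norm{w_t}_1$ and $X_0=1$. Since $(14p)^2T\le n^{-0.49}$, Theorem~\ref{thm:freedman} applies to $\pm(X_t-1)$ with $R=14p$, $V=n^{-0.49}$ and $a=n^{-1/5}$. So $\abs{X_t-1}$ ever exceeds $n^{-1/5}$ with probability at most $\exp(-\Omega(n^{0.09}))$. If none of these $m+1$ events occurs, then every $w_t$ is good and $\sigma=T$. A union bound proves (i).

\textbf{Part (ii).} Each $w_t(v)$ is a non-negative martingale with mean $1/m$. Thus
\[
\PP(v\in U)=\E\sum_{t<\sigma}q_t(v)\le\frac1{1-n^{-1/5}}\sum_{t<T}\E w_t(v)=(1+o(1))p\le2p.
\]

\textbf{Part (iii).} Let $\norm x_2=1$. As $mX_0=\ip\one x$, we can write $\ip{\one_U-p\one}x=S_1+S_2+S_3+S_4$, where
\begin{align*}
S_1&=\sum_{t<\sigma}\bigl(x(u_{t+1})-\ip{q_t}x\bigr),&
S_2&=\sum_{t<\sigma}\bigl(\ip{q_t}x-X_t\bigr),\\
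S_3&=\sum_{t<\sigma}(X_t-X_0),&
S_4&=(\sigma-pm)X_0.
\end{align*}
The terms of $S_1$ are martingale differences with conditional variance at most $\sum_uq_t(u)x(u)^2\le W$, so $\E S_1^2\le TW\le n^{-0.48}$. For $t<\sigma$,
\[
\abs{\ip{q_t}x-X_t}=\bigl|1-\norm{w_t}_1\bigr|\,\abs{\ip{q_t}x}\le n^{-1/5}\norm{q_t}_2\le n^{-1/5}W^{1/2},
\]
so $S_2^2\le T^2n^{-2/5}W\le n^{-0.38}$. By Cauchy--Schwarz and~\eqref{eq:var-general},
\[
\E S_3^2\le T\sum_{t<T}\E(X_t-X_0)^2\le T^3n^{-2.17}\le n^{-0.66}.
\]
Finally, $X_0^2\le1/n$, while $\abs{\sigma-pm}$ is at most $1$ if $\sigma=T$ and at most $T$ otherwise. So (i) gives $\E S_4^2\le(1+T^2n^{-2})/n\le2/n$. Altogether,
\[
\E\ip{\one_U-p\one}x^2\le4\sum_{i=1}^4\E S_i^2\le16n^{-0.38}\le n^{-1/3}.
\]

\textbf{Part (iv).} Let $x=\one_S$. For $0\le t\le T$, let $\mathcal A_t$ be the event that $\sigma\ge t$ and $u_1,\dots,u_t\notin S$, and put
\[
Z_t=\one_{\mathcal A_t}\exp\Bigl(-\frac{(T-t)X_t}8\Bigr).
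\]
We show that $Z_t$ is a supermartingale. Let $t<T$. If $\mathcal A_t$ fails or $\sigma\le t$, then $Z_{t+1}=0$. Otherwise, with $b=(T-t-1)/8$,
\begin{equation}\label{eq:Z}
Z_{t+1}=Z_t\,e^{X_t/8}\,\one_{\{u_{t+1}\notin S\}}\,e^{-b\Delta_t}.
\end{equation}
Since $w_t$ is good,
\[
\PP_t(u_{t+1}\notin S)=1-\frac{X_t}{\norm{w_t}_1}\le e^{-X_t/2}.
\]
By~\eqref{eq:var-positive}, $\abs{2b\Delta_t}\le14pT/4\le11p^2n\le0.01\log n$. Using the inequality $e^z\le1+z+\frac12z^2e^{\abs z}$ and the variance bound in~\eqref{eq:var-positive}, we get
\[
\E_te^{-2b\Delta_t}\le1+2b^2n^{0.01}\,\E_t\Delta_t^2\le1+T^2n^{-1.17}X_t\le e^{X_t/4}.
\]
By Cauchy--Schwarz,
\[
\E_t\bigl[\one_{\{u_{t+1}\notin S\}}e^{-b\Delta_t}\bigr]\le\bigl(e^{-X_t/2}e^{X_t/4}\bigr)^{1/2}=e^{-X_t/8}.
\]
Together with~\eqref{eq:Z}, this gives $\E_tZ_{t+1}\le Z_t$. Therefore
\[
\PP(\mathcal A_T)=\E Z_T\le Z_0=\exp\Bigl(-\frac{T\abs S}{8m}\Bigr)\le e^{-p\abs S/8},
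\]
which is (iv).
\end{proof}

We now apply the lemma $n$ times. The first $n$ vertices below are auxiliary and are discarded at the end.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Start with the admissible $n\times n$ matrix $M^{(n)}=pJ+(1-p)I$. For $m=n,\dots,2n-1$, do the following. If $M^{(m)}$ is not admissible, halt. Otherwise sample $U_m\subseteq[m]$ by applying Lemma~\ref{lem:row} to $M^{(m)}$, and set
\[
M^{(m+1)}=\begin{pmatrix}M^{(m)}&\one_{U_m}\\ \one_{U_m}^\top&1\end{pmatrix}.
\]
Let $\tau\le2n$ be the order of the last matrix constructed. Let $\mathcal G$ be the event that $\tau=2n$ and $\abs{U_m}=\lceil pm\rceil$ for all $n\le m<2n$.

\begin{claim}\label{claim:success}
We have $\PP(\mathcal G)=1-o(1)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:success}]
By Lemma~\ref{lem:row}(i), the probability that some sampled $U_m$ has fewer than $\lceil pm\rceil$ elements is at most $1/n$. If $M^{(\tau)}$ is admissible, then $\tau=2n$. So it suffices to show that $M^{(\tau)}$ is admissible with probability $1-o(1)$.

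We begin with the row sums. At each step, a given vertex $v$ lies in $U_m$ with conditional probability at most $2p$. Apply Theorem~\ref{thm:freedman} to the sum of the centered indicators, with $R=1$, $V=2pn$ and $a=pn$. It shows that $v$ lies in more than $3pn$ of the sets $U_m$ with probability at most $\exp(-\Omega(pn))$. When the row of $v$ is created, its sum is at most $2pn+2$. Hence, with probability $1-o(1)$, every row sum of $M^{(\tau)}$ is at most $5pn+2\le6pn$.

For the spectral condition, define $r_m\in\R^{2n}$ by $r_m=\one_{U_m}-p\one_{[m]}$ for $n\le m<\tau$, and $r_m=0$ for $\tau\le m<2n$. Put $P=\sum_mr_me_{m+1}^\top$. Then $M^{(\tau)}-pJ$ is a principal submatrix of $(1-p)I+P+P^\top$, and $PP^\top=\sum_mr_mr_m^\top$. Thus
\begin{equation}\label{eq:spectral}
\norm{M^{(\tau)}-pJ}\le1+2\,\Bigl\|\sum_mr_mr_m^\top\Bigr\|^{1/2}.
\end{equation}
Let $\E_m$ denote expectation conditional on the history before step $m$, and put $C_m=\E_mr_mr_m^\top$. In the positive semidefinite order, Lemma~\ref{lem:row}(iii) says that $0\preceq C_m\preceq n^{-1/3}I$. Also $\norm{r_m}_2^2\le\lceil pm\rceil+p^2m\le n^{0.51}$. So the martingale differences $\Delta_m=r_mr_m^\top-C_m$ satisfy $\lambda_{\max}(\Delta_m)\le n^{0.51}$ and
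\[
0\preceq\E_m\Delta_m^2=\E_m\bigl[\norm{r_m}_2^2\,r_mr_m^\top\bigr]-C_m^2\preceq n^{0.51}C_m\preceq n^{0.18}I.
\]
Apply Theorem~\ref{thm:freedman} with $N=2n$, $R=n^{0.51}$, $V=n^{1.18}$ and $a=n^{2/3}$. Outside an event of probability $2n\exp(-\Omega(n^{0.15}))$, we obtain
\[
\Bigl\|\sum_mr_mr_m^\top\Bigr\|\le n^{2/3}+\Bigl\|\sum_mC_m\Bigr\|\le2n^{2/3}.
\]
Then~\eqref{eq:spectral} gives $\norm{M^{(\tau)}-pJ}\le1+3n^{1/3}\le n^{2/5}$, which proves the claim.
\end{proof}

On the event $\mathcal G$, define a graph $\Gamma$ on $\{n+1,\dots,2n\}$ by joining each vertex $m+1$ to all of $U_m\setminus[n]$. Suppose that $u,v,m+1$ form a triangle, with $u,v\le m$. Then $u,v\in U_m$ and $M^{(m)}_{uv}=1$, contrary to Lemma~\ref{lem:row}. So $\Gamma$ is triangle-free.

Fix a set $F$ of pairs from $\{n+1,\dots,2n\}$, and let $S_m=\{v\le m:\{v,m+1\}\in F\}$, so that $\sum_m\abs{S_m}=\abs F$. If $\mathcal G$ holds and $\Gamma\cap F=\varnothing$, then for every $m$ the set $U_m$ is sampled, has size $\lceil pm\rceil$, and misses $S_m$. By Lemma~\ref{lem:row}(iv), given any history before step $m$, this has probability at most $e^{-p\abs{S_m}/8}$. Hence, by Claim~\ref{claim:success},
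\[
\PP(\Gamma\cap F=\varnothing\mid\mathcal G)\le\frac1{\PP(\mathcal G)}\prod_{m=n}^{2n-1}e^{-p\abs{S_m}/8}\le2e^{-p\abs F/8}.
\]
After relabeling its vertices, $\Gamma$ conditioned on $\mathcal G$ is the required random graph, with $\rho=p/8$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

\subsection{Inertia and larger independence numbers}
The Erd\H{o}s--Szekeres bound gives an independent set of size $\Omega_k(n^{1/k})$ in every $K_{k+1}$-free graph on $n$ vertices. Removing such sets repeatedly colors the graph with $O_k(n^{1-1/k})$ colors. With~\eqref{eq:sandwich} and Proposition~\ref{prop:general}, this yields
\[
n^{1-\frac2{k+2}-o(1)}\le f_k(n)\le O_k\bigl(n^{1-\frac1k}\bigr).
\]
The two exponents agree only for $k=2$, and we have not been able to close the gap for larger $k$.

\begin{ques}
What is the exponent of $f_k(n)$ for fixed $k\ge3$? Does $f_k(n)$ always have the same order as the largest chromatic number of a $K_{k+1}$-free graph on $n$ vertices?
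\end{ques}

The graphs in Theorem~\ref{thm:main} are random, whereas those in~\cite{CZ,TZE} are explicit.

\begin{ques}
Is there an explicit family of graphs with $\alpha(G)\le2$ and $n_{\ge0}(G)\ge n^{1/3+\varepsilon}$ for some fixed $\varepsilon>0$?
\end{ques}

\subsection{Consequences for minrank}
Let $\mathcal H(G;\R)$ be the least rank of a real matrix with unit diagonal whose entries vanish on the non-edges of $G$. A partition into cliques gives $\mathcal H(G;\R)\le\chi(\overline G)$, and Balla observed that $n_{\ge0}(G)\le2\mathcal H(G;\R)$ (see~\cite[Section~4.3]{TZE}). By Theorem~\ref{thm:main}, the largest real minrank of an $n$-vertex graph with triangle-free complement is therefore $\Theta(\sqrt{n/\log n})$. This extremal problem was studied by Haviv~\cite{Ha}, who proved the lower bound $\Omega(\sqrt n/\log n)$ over finite fields.

In the same way, Theorem~\ref{thm:sparse} shows that the complement of $\GG(n,d/n)$ has real minrank $\Theta(d/\log d)$ with high probability for all $2\le d\le n/2$. For $d$ at least a fixed power of $n$, this is known over every field~\cite{ABGMM}.

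\subsection{Consequences for Ramsey numbers}
Let $H$ be any graph with $m$ edges. There are at most $n^n$ copies of $H$ on $[n]$. If $m\ge Cn^{3/2}\sqrt{\log n}$ for a large constant $C$, then with positive probability the graph in Theorem~\ref{thm:triangle} contains an edge of each copy. Hence
\[
r(K_3,H)=\Omega\bigl(m^{2/3}/(\log m)^{1/3}\bigr),
\]
which may be compared with Sudakov's bound $\Omega((m/\log m)^{2/3})$ in~\cite{Su}.

\appendix

\section{Inertia bound via clique-free random graphs}\label{sec:appendix}

The density used below is the one in Spencer's lower bound for Ramsey numbers~\cite{Sp}. Haviv~\cite{Ha} used random graphs with a forbidden subgraph in a similar way for minrank.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Put $p=\frac12n^{-2/(k+2)}$, let $\Gamma_0\sim\GG(n,p)$, and let $\Gamma$ be $\Gamma_0$ conditioned on being $K_{k+1}$-free. Fix a set $F$ of pairs and a pair $e\notin F$. Let $\mathcal D$ be the event that $\Gamma_0$ is $K_{k+1}$-free and disjoint from $F$. Let $\mathcal C$ be the event that $e$ lies in a copy of $K_{k+1}$ in $\Gamma_0\cup\{e\}$. Since $\mathcal D$ is decreasing and $\mathcal C$ is increasing, Harris's inequality gives
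\[
\PP(\mathcal C\mid\mathcal D)\le\PP(\mathcal C)\le n^{k-1}p^{(k-1)(k+2)/2}\le\tfrac12.
\]
The event $\mathcal D\setminus\mathcal C$ does not depend on whether $e\in\Gamma_0$. Therefore
\[
\PP(e\in\Gamma\mid\Gamma\cap F=\varnothing)=\PP(e\in\Gamma_0\mid\mathcal D)\ge p\bigl(1-\PP(\mathcal C\mid\mathcal D)\bigr)\ge\frac p2.
\]
By induction on $\abs F$, we get $\PP(\Gamma\cap F=\varnothing)\le(1-p/2)^{\abs F}$ for every $F$. So $\Gamma$ is $(p/2)$-hitting. By Theorem~\ref{thm:hitting}, some outcome satisfies $\alpha(\overline\Gamma)\le k$ and
\[
n_{\ge0}(\overline\Gamma)\ge\frac{n^{1-2/(k+2)}}{20000\log n}.\qedhere
\]
\end{proof}

\end{document}
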